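# Derivations from arbitrary C\*-subalgebras into algebras of locally measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, Chilin and Sukochev proved that every continuous derivation of the algebra $LS(M)$ of locally measurable operators is inner. We determine the continuous derivations $A\to LS(M)$ for every C\*-subalgebra $A$ of every von Neumann algebra $M$. Modulo inner derivations, they are central multiples of bounded derivations $A\to M$, and they are all inner if $M$ is finite. We also prove automatic continuity on von Neumann subalgebras and a singular value estimate for the implementing operator. The main tool is a similarity theorem for groups of unbounded operators that are bounded only in measure.

## 1. Introduction

Let $M$ be a von Neumann algebra with centre $Z$, and give $LS(M)$ the local measure topology. For finite $M$, $LS(M)$ is the Murray–von Neumann algebra of all affiliated operators. A map from a C\*-algebra into $LS(M)$ is called *continuous* if it is continuous from the norm topology to the local measure topology. We write $\operatorname{ad}d(x)=dx-xd$, and $H^1_c(A,X)$ for the continuous derivations $A\to X$ modulo $\{\operatorname{ad}d:d\in X\}$.

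### Known results

For derivations defined on the whole algebra, the problem is solved.

* Ber, Chilin and Sukochev [2] proved that every continuous derivation of $LS(M)$ is inner, and that continuity need not be assumed if $M$ is properly infinite.
* Ber, Kudaybergenov and Sukochev [3] removed the continuity assumption in type II$_1$. With the earlier type I results, this shows that all derivations of $LS(M)$ are inner exactly when the finite type I summand of $M$ is atomic.

For derivations defined on an arbitrary C\*-subalgebra $A\subset M$, the best results I know require a normed or quasi-normed target.

* Huang and Sukochev [8] proved innerness for symmetric Banach spaces $E(M,\tau)$ of $\tau$-compact operators when $E$ has the Levi property.
* Gao, Huang, Xu and Zhu [7] recently treated real interpolation spaces between symmetric quasi-Banach spaces with lower estimates. These include the Lorentz spaces $L_{p,s}(M,\tau)$, $0<p<\infty$. They also treated the Haagerup $L_p$-spaces.

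We allow an arbitrary subalgebra and the whole of $LS(M)$ as target. The method of [2] does not apply, since it evaluates $\delta$ on spectral projections of values of $\delta$, and these need not lie in $A$.

### New results

**Theorem A.** *Let $A$ be any C\*-subalgebra of any von Neumann algebra $M$.*

1. *Every continuous derivation $\delta:A\to LS(M)$ has the form*
$$\delta=\operatorname{ad}d+z^{-1}\delta_0,$$
*where $d\in LS(M)$, $z\in Z$ is injective, and $\delta_0:A\to M$ is a bounded derivation. If $M$ is finite, then $\delta$ is inner.*
2. *A bounded derivation $\delta_0:A\to M$ is inner in $LS(M)$ if and only if $z\delta_0$ is inner in $M$ for some injective $z\in Z$.*

Since $LS(Z)$ is the localisation of $Z$ at its injective elements, this gives
$$H^1_c(A,LS(M))\cong LS(Z)\otimes_Z H^1_c(A,M).$$
For $A=M$ the right side vanishes by the Kadison–Sakai theorem. A derivation of $LS(M)$ is determined by its restriction to $M$, because $(1+|x|)^{-1}$ and $x(1+|x|)^{-1}$ are bounded. So the main theorem of [2] follows from the case $A=M$. In general the term $\delta_0$ cannot be omitted (Remark 6.3).

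**Theorem B.** *Let $G$ be a group of invertible elements of $LS(M)$ that is bounded in the local measure topology. There are an invertible $w\in LS(M)$ and a central partition of unity $(z_j)$ such that $\sup_{g\in G}\|z_jwgw^{-1}\|<\infty$ for each $j$.*

*If $M$ is finite, $w$ can be chosen so that $wGw^{-1}$ consists of unitaries. In that case every continuous unital homomorphism from a unital C\*-algebra into $LS(M)$ is similar to a \*-homomorphism into $M$.*

For norm-bounded groups in a finite algebra, this is a theorem of Vasilescu and Zsidó [15].

**Theorem C.** *Let $N\subset M$ be a von Neumann subalgebra with the same unit. If the finite type I summand of $N$ is atomic (possibly zero), every derivation $N\to LS(M)$ is continuous. If $M$ is finite, the following are equivalent:*

1. *the finite type I summand of $N$ is atomic;*
2. *every derivation $N\to LS(M)$ is inner;*
3. *every derivation $LS(N)\to LS(M)$ is inner.*

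The theorem of [3] is the case $N=M$ of type II$_1$.

**Theorem D.** *Let $(M,\tau)$ be semifinite and let $1\in A\subset M$ be a C\*-subalgebra.*

1. *Let $\phi:(0,\infty)\to(0,\infty)$ be nonincreasing with limit $0$ at infinity. Suppose a derivation $\delta:A\to S(M,\tau)$ satisfies $\mu_t(\delta(u))\le\phi(t)$ for all unitaries $u\in A$ and all $t>0$. Then $\delta=\operatorname{ad}d$ with*
$$\mu_{320t}(d)\le 2000\,\phi(t)\qquad(t>0).$$
2. *Let $E$ be a symmetric quasi-Banach function space on $(0,\infty)$ that has the Fatou property and is $p$-convex for some $p>0$. Assume $1\notin E$ or $\tau(1)<\infty$. Then every bounded derivation $\delta:A\to E(M,\tau)$ equals $\operatorname{ad}d$ with $\|d\|_E\le C_E\|\delta\|$.*

Part 1 places no restriction on the growth of $\phi$ at $0$. Part 2 covers the Lorentz spaces of [7] and requires no lower estimate or interpolation structure. Unlike [7], it takes boundedness of $\delta$ as a hypothesis.

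### Sources of ideas

The commutative model for Theorem B is the theorem of Moore and Schmidt that tight cocycles are coboundaries [10]. Our barycentre solves a generalized Karcher equation, of the kind studied for bounded operators by Lawson, Lim and Pálfia (see [11]). Here it is solved for unbounded operators with no moment assumption. The comparison of past and future in Sections 4 and 5 is modelled on double ergodicity of Poisson boundaries [9]. Section 6 uses the classical $2\times2$ matrix trick. Section 7 combines separating spaces and a gliding hump, standard tools for problems such as that of [3], with Flanders' argument on spaces of matrices of bounded rank [6].

## 2. Conventions

Put $e_\lambda(x)=1_{(\lambda,\infty)}(|x|)$. Traces are faithful, normal and semifinite. In Sections 2–4 we fix a trace $\tau$ on $M$ and write $S=S(M,\tau)$ for the $\tau$-measurable operators. We use the standard properties of singular values [5], in particular
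$$\mu_t(x)\le\lambda\iff\tau(e_\lambda(x))\le t,$$
$$\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y),\qquad \mu_{s+t}(xy)\le\mu_s(x)\mu_t(y).$$
Set $\mu_0=\|\cdot\|$, $\mu_\infty=\inf_t\mu_t$ and $\operatorname{rk}x=\tau(e_0(x))$. A set is *bounded in measure* if $\mu_t$ is bounded on it for each $t>0$.

Let $P=P(M)$ be the set of positive elements that are invertible in $S$. If $a\in P$ and $a\le b\in S$, then $b\in P$ and $b^{-1}\le a^{-1}$. For $a\in P$ put
$$\hat\mu_t(a)=\max\{\mu_t(a),\mu_t(a^{-1})\}.$$
A family $(h_i)$ in $P$ is *tight* if $\sup_i\hat\mu_t(h_i)<\infty$ for every $t>0$.

**Suprema.** An increasing net $(a_i)$ in $S_+$ that is bounded in measure has a supremum in $S_+$. Indeed, $a_i(1+a_i)^{-1}$ increases strongly to some $b$. Lower semicontinuity of $\tau$ gives $\tau(1_{(s,1]}(b))\to0$ as $s\uparrow1$, and $b(1-b)^{-1}$ is the supremum. It is affiliated with any von Neumann subalgebra with which all the $a_i$ are affiliated.

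We use the bounded operator monotone functions
$$\psi(s)=\frac{2s}{1+s},\qquad r_n(s)=\frac{ns}{n+s}.$$
For $a\in S_+$ we have $r_n(a)\uparrow a$.

**Means.** A mean on a set $I$ is a state $m$ on $\ell^\infty(I)$, also viewed as a finitely additive probability. A norm-bounded family in $M$ has a weak\* integral $\int x_i\,dm(i)$. If $0\le x_i\le c\in P$, define
$$\int x_i\,dm=v\Big(\int v^{-1}x_i(v^*)^{-1}dm\Big)v^*,$$
where $v\in S$ is any invertible element making the inner family norm bounded, for example $c^{1/2}$.

This does not depend on $v$. Two choices $v_1,v_2$ both agree with the choice $w=(v_1v_1^*+v_2v_2^*)^{1/2}$, because the contractions $w^{-1}v_j$ pass through weak\* integrals. The integral is therefore monotone, and it commutes with maps $x\mapsto vxv^*$ for invertible $v$ and with trace-preserving automorphisms.

Throughout, $\Lambda$ is a fixed Banach limit on $\mathbb N$.

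## 3. A barycentre without moments

Fix a tight family $(h_i)_{i\in I}$ and a mean $m$ on $I$. Define an order-preserving map $\Phi:P\to S_+$ by
$$\Phi(a)=\int2(a^{-1}+h_i^{-1})^{-1}dm=a^{1/2}\Big(\int\psi(a^{-1/2}h_ia^{-1/2})\,dm\Big)a^{1/2}.$$
Call $a\in P$ a *subsolution*, *solution* or *supersolution* if $a\le\Phi(a)$, $a=\Phi(a)$ or $a\ge\Phi(a)$, respectively. Since $\psi(s)+\psi(1/s)=2$, the element $a$ is a supersolution for $(h_i)$ exactly when $a^{-1}$ is a subsolution for $(h_i^{-1})$.

**Lemma 3.1.** *Suppose that $m\{i:\mu_t(h_i)>c\}\le\eta$, and that $a\in P$ satisfies $a\le\Phi(a)+\varepsilon$ with $\varepsilon\ge0$. If $\lambda>0$ and*
$$\gamma:=1-\psi(c/\lambda)-2\eta-\varepsilon/\lambda>0,$$
*then $\tau(e_\lambda(a))\le2t/\gamma$.*

*Proof.* Let $p\le e_\lambda(a)$ be a projection of finite trace. Put $k_i=a^{-1/2}h_ia^{-1/2}$ and $k_i'=a^{-1/2}\min(h_i,c)a^{-1/2}$. If $\mu_t(h_i)\le c$, then
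$$\psi(k_i)-\psi(k_i')=2(1+k_i')^{-1}(k_i-k_i')(1+k_i)^{-1}$$
has rank at most $t$ and norm at most $2$. Also $p\psi(k_i')p\le p\psi(ca^{-1})p\le\psi(c/\lambda)p$. For these $i$ we get
$$\tau(p\psi(k_i)p)\le2t+\psi(c/\lambda)\tau(p).$$
For all other $i$ the left side is at most $2\tau(p)$. Applying $\tau(p\,\cdot\,p)$ to $1\le\int\psi(k_i)\,dm+\varepsilon a^{-1}$ gives $\gamma\tau(p)\le2t$. Now take the supremum over $p$. ∎

Apply the lemma to a solution $a$ and to its inverse. Since $\psi(1/7)=1/4$, and $\psi(s)<1$ for $s<1$, we obtain
$$m\{i:\hat\mu_t(h_i)>c\}\le\tfrac18\ \Longrightarrow\ \hat\mu_{4t}(a)\le7c,\tag{3.1}$$
$$\hat\mu_\infty(a)\le\inf_t\sup_i\hat\mu_t(h_i).\tag{3.2}$$

**Lemma 3.2.** *Let $b,h\in P$ and $\lambda>0$, and suppose $p=e_\lambda(b)$ has finite trace. Then*
$$\tau\big(p\,\psi(b^{-1/2}hb^{-1/2})\,p\big)\le\tau\big(p\,\psi(h/\lambda)\,p\big).$$

*Proof.* Dividing $b$ and $h$ by $\lambda$, assume $\lambda=1$. The claim becomes
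$$\tau\big(pb^{1/2}(b+h)^{-1}b^{1/2}p\big)\ge\tau\big(p(1+h)^{-1}p\big).\tag{3.3}$$
Write matrices with respect to $1=p+p^\perp$. Put $b_1=bp\ge p$ and
$$s=h_{11}-h_{12}(p^\perp+h_{22})^{-1}h_{21}.$$
This is a Schur complement of $h+p^\perp$, so $s\ge0$. Since $b\le b_1+p^\perp$, we have in $pSp$
$$p(b+h)^{-1}p\ge p(b_1+p^\perp+h)^{-1}p=(b_1+s)^{-1},\qquad p(1+h)^{-1}p=(p+s)^{-1}.$$
The left side of (3.3) is therefore at least $\tau\big((p+b_1^{-1/2}sb_1^{-1/2})^{-1}\big)$. This is at least $\tau((p+s)^{-1})$, because $\tau(p)<\infty$ and $\mu_t(b_1^{-1/2}sb_1^{-1/2})\le\mu_t(s)$ for all $t$. ∎

**Proposition 3.3.** *There is a greatest subsolution $\operatorname{bar}_m(h_i)\in P$, and it is a solution. Moreover:*

1. *If $T(x)=v\sigma(x)v^*$, with $v\in S$ invertible and $\sigma$ a trace-preserving automorphism, then $\operatorname{bar}_m(Th_i)=T\operatorname{bar}_m(h_i)$.*
2. *If $(h_i')$ is tight and $m\{i:h_i\le Ch_i'\}=1$, then $\operatorname{bar}_m(h_i)\le C\operatorname{bar}_m(h_i')$.*

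*Proof.* *Step 1: there is $a_0\in P$ with $a_0=\Phi(a_0)+1$.* The set
$$\{a\in P:1\le a\le\Phi(a)+1\}$$
contains $1$ and is bounded in measure by Lemma 3.1. Since $\Phi$ is monotone, the set contains the supremum of each of its nonempty chains, and it is stable under $a\mapsto\Phi(a)+1$. Zorn's lemma gives a maximal element $a_0$, which has the required property.

*Step 2: $a_0$ dominates every subsolution.* Apply $x\mapsto a_0^{-1/2}xa_0^{-1/2}$ to the family. We may then assume $\Phi(1)=1-w$ with $w=a_0^{-1}\in P$, and must show that every subsolution $b$ satisfies $b\le1$.

Suppose $\lambda\ge1$ and $p=e_\lambda(b)$ has finite trace. By Lemma 3.2,
$$\tau(p)\le\int\tau\big(p\psi(b^{-1/2}h_ib^{-1/2})p\big)dm\le\int\tau(p\psi(h_i)p)\,dm=\tau(p)-\tau(pwp).$$
Since $w$ is invertible, $p=0$. We have shown that
$$\lambda\ge1,\ \ \tau(e_\lambda(b))<\infty\ \Longrightarrow\ b\le\lambda.\tag{3.4}$$
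In particular $b$ is bounded.

Suppose $\lambda_0=\|b\|>1$. Then $b\le\Phi(\lambda_01)\le\lambda_0\Phi(1)=\lambda_0(1-w)$. For small $\varepsilon>0$, the projection $1_{[0,\varepsilon)}(w)$ has finite trace and $\lambda=\lambda_0(1-\varepsilon)\ge1$. Hence $\tau(e_\lambda(b))<\infty$, and (3.4) gives $b\le\lambda<\lambda_0$. This is a contradiction.

*Step 3: construction of the barycentre.* Let $\mathcal V$ be the set of supersolutions that dominate all subsolutions. It contains $a_0$. The inverses of its elements are bounded in measure, by Lemma 3.1 for $(h_i^{-1})$. So every nonempty chain in $\mathcal V$ has an infimum $a_*$ in $P$. The element $(a_*+\Phi(a_*))/2\in P$ is also a lower bound for the chain. Hence $\Phi(a_*)\le a_*$ and $a_*\in\mathcal V$.

Let $a$ be minimal in $\mathcal V$, and put $a'=(a+\Phi(a))/2\le a$. Then $\Phi(a')\le\Phi(a)\le a'$, and every subsolution $b$ satisfies $b\le\Phi(b)\le\Phi(a)\le a'$. Thus $a'\in\mathcal V$, so $a'=a$. Therefore $a$ is a solution and is the greatest subsolution.

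Property 1 holds because $T$ is an order isomorphism intertwining the two maps $\Phi$. For property 2, note that $\operatorname{bar}_m(h_i)$ is a subsolution for $(Ch_i')$. ∎

## 4. Groups bounded in measure

**Theorem 4.1.** *Let $\pi$ be a homomorphism from a group $G$ into the invertible elements of $S(M,\tau)$, with range bounded in measure. Put*
$$h_g=\pi(g)\pi(g)^*,\qquad\kappa=\max\Big\{1,\ \inf_t\sup_g\hat\mu_t(h_g)\Big\}.$$
*There is $a\in P$ such that*
$$\pi(g)a\pi(g)^*\le\kappa^4a\qquad(g\in G).\tag{4.1}$$
*If $\kappa=1$, which is automatic when $\tau(1)<\infty$, then equality holds in (4.1). In that case $a$ can be chosen so that, for all $t,c>0$,*
$$m_G\{g:\hat\mu_t(h_g)>c\}<\tfrac18\ \Longrightarrow\ \hat\mu_{16t}(a)\le49c.\tag{4.2}$$
*Here $m_G$ is a mean on $G$ that does not depend on $\pi$.*

*Proof.* The family $(h_g)$ is tight because $\pi(G)$ is closed under inverses. In Steps 1–3, fix a countable subgroup $H\subset G$ and a probability measure $\nu$ on $H$ with full support, chosen independently of $\pi$.

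*Step 1: barycentres of the future and the past.* Let $\Omega=(H,\nu)^{\mathbb Z}$, and give $W=L^\infty(\Omega)\bar\otimes M$ the product trace. Let $W_{\le j}$ be the subalgebra generated by $M$ and the coordinates $\omega_n$ with $n\le j$. Put $W_-=W_{\le-1}$, and let $W_+$ be generated by $M$ and the coordinates with $n\ge0$.

Define
$$v_n=\sum_{g\in H}1_{\{\omega_n=g\}}\otimes\pi(g).$$
This operator and its inverse are measurable for the product trace, since their singular values at $t$ are at most $\sup_g\mu_t(\pi(g))$. Let $\sigma$ be the shift automorphism, so that $\sigma(v_n)=v_{n+1}$. Put $T(x)=v_0\sigma(x)v_0^*$.

For $n\ge1$, the element $T^{\pm n}(1)$ lies in $P(W_\pm)$. It has the form $\sum_g1_{E_g}\otimes h_g$ for a partition $(E_g)$ of $\Omega$. Hence $\hat\mu_t(T^{\pm n}1)\le\sup_g\hat\mu_t(h_g)$, and we may define
$$a_\pm=\operatorname{bar}_\Lambda\big(T^{\pm n}(1)\big)\in P(W).$$
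Proposition 3.3(1) and shift invariance of $\Lambda$ give $Ta_\pm=a_\pm$. By (3.2), $\hat\mu_\infty(a_\pm)\le\kappa$.

Proposition 3.3(1) also shows that $a_+$ is fixed by all finite permutations of the negative coordinates. By the Hewitt–Savage zero–one law and slice maps, their fixed algebra is $W_+$. Thus $a_+\in P(W_+)$. In the same way $a_-\in P(W_-)$.

*Step 2: comparison of $a_+$ with an element of the past.* Put
$$k=a_-^{-1/2}a_+a_-^{-1/2},\qquad u=a_-^{-1/2}v_0\,\sigma(a_-)^{1/2}.$$
Then $\hat\mu_\infty(k)\le\kappa^2$. The equation $Ta_-=a_-$ says that $u$ is unitary, and $u\in W_{\le0}$. The equation $Ta_+=a_+$ says that $k$ is fixed by the trace-preserving automorphism $\theta(x)=u\sigma(x)u^*$.

For $j\ge0$, $\theta$ maps $W_{\le j-1}$ onto $W_{\le j}$. Let $E_j$ be the orthogonal projection of $L^2(W)$ onto $L^2(W_{\le j})$. If $\xi\in L^2(W)$ is fixed by $\theta$, then
$$\|E_{-1}\xi\|_2=\|E_0\xi\|_2=\|E_1\xi\|_2=\cdots.$$
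These norms converge to $\|\xi\|_2$, so $\xi\in L^2(W_-)$. Therefore every spectral projection of $k$ of finite trace belongs to $W_-$.

Let $J=[\kappa^{-2},\kappa^2]$. Since $\hat\mu_\infty(k)\le\kappa^2$, the spectral projection of $k$ for any Borel set disjoint from $J$ is a supremum of spectral projections of finite trace. So it lies in $W_-$. Define $f(s)=1$ on $J$ and $f(s)=s$ elsewhere. Then
$$b:=a_-^{1/2}f(k)a_-^{1/2}\in P(W_-),\qquad\kappa^{-2}a_+\le b\le\kappa^2a_+.$$

*Step 3: return to $M$.* Let $E_+:W\to W_+$ integrate out the negative coordinates. It maps $W_-$ into $M$. By operator monotonicity,
$$r_n(\kappa^{-2}a_+)\le E_+(r_n(b))\le r_n(\kappa^2a_+).$$
Thus $a_H=\sup_nE_+(r_n(b))$ exists, belongs to $P(M)$, and satisfies
$$\kappa^{-2}a_+\le a_H\le\kappa^2a_+.\tag{4.3}$$
It follows that $v_0a_Hv_0^*=Ta_H\le\kappa^2a_+\le\kappa^4a_H$. Since $\nu$ has full support, $a_H$ satisfies (4.1) for all $g\in H$. By (3.1) and (4.3),
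$$\hat\mu_{4t}(a_H)\le7\kappa^2\sup_{g\in G}\hat\mu_t(h_g).\tag{4.4}$$

If $\kappa=1$, then $a_H=a_+$, so
$$\int\psi\big(a_H^{-1/2}T^n(1)a_H^{-1/2}\big)\,d\Lambda(n)=1.$$
Apply the normal expectation $W\to M$. It shows that $a_H$ is a solution for the family $(h_g)$ and the mean $m^H=\int\nu^{*n}d\Lambda(n)$.

*Step 4: the whole group.* On the set of countable subgroups of $G$, choose an ultrafilter $\mathcal U$ containing $\{H:g\in H\}$ for every $g$, and regard it as a mean. The family $(a_H)$ is tight by (4.4). Put $a=\operatorname{bar}_{\mathcal U}(a_H)$. Proposition 3.3 gives
$$\pi(g)a\pi(g)^*=\operatorname{bar}_{\mathcal U}\big(\pi(g)a_H\pi(g)^*\big)\le\kappa^4a.$$
If $\kappa=1$, applying this also to $g^{-1}$ gives equality.

Finally, let $\kappa=1$ and put $m_G=\lim_{\mathcal U}m^H$. The hypothesis of (4.2) then holds with $m^H$ in place of $m_G$ for $\mathcal U$-almost all $H$. For these $H$, (3.1) gives $\hat\mu_{4t}(a_H)\le7c$. A second application of (3.1) proves (4.2). ∎

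## 5. The centre and the proof of Theorem B

We recall standard facts about $LS(M)$; see [16] and [2, §2]. It is a complete topological \*-algebra. For a central partition of unity $(z_j)$, it is the topological product of the algebras $LS(z_jM)$. This reduces our problems to the case where $Z=L^\infty(X,\mathbb P)$ for a probability space, and $M$ is either semifinite or of type III.

In that case let $D$ be a dimension function, taking values in the measurable functions $X\to[0,\infty]$. In type III it takes only the values $0$ and $\infty$. In the semifinite case we take $D$ from an extended centre-valued trace, whose integral is a trace $\tau$ with $\tau(p)=\int D(p)\,d\mathbb P$. We take $D(1)=1$ if $M$ is finite. One has
$$D(e_{s+t}(x+y))\le D(e_s(x))+D(e_t(y)),\qquad D(e_{st}(xy))\le D(e_s(x))+D(e_t(y)).\tag{5.1}$$

A net $(x_i)$ tends to $0$ exactly when $D(e_\lambda(x_i))\to0$ in probability for each $\lambda>0$. A set is bounded exactly when $D(e_\lambda(x))\to0$ in probability as $\lambda\to\infty$, uniformly on the set. The topology is given by the F-norm
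$$|x|_0=\int\min(1,\ell(x))\,d\mathbb P,\qquad\ell(x)(\xi)=\inf\{s\in\mathbb Q_{>0}:D(e_s(x))(\xi)\le s\}.\tag{5.2}$$
The function $\ell(x)$ is finite almost everywhere. Multiplication by contractions on either side does not increase $|\cdot|_0$.

**Lemma 5.1.** *In this setting, let $G$ be a bounded group of invertible elements of $LS(M)$. There is a central partition of unity $(z_j)$ such that each $z_jG$ is norm bounded in the type III case, and bounded in measure in $S(z_jM,\tau)$ in the semifinite case.*

*Proof.* Put
$$L_\xi(g)=\inf\big\{s\in\mathbb Q_{>0}:\ D(e_{\exp s}(g))(\xi)\le s,\ \ D(e_{\exp s}(g^{-1}))(\xi)\le s\big\}.$$
This is symmetric in $g$, and subadditive almost everywhere by (5.1). Given $\beta>0$, boundedness of $G$ gives $K$ such that $\mathbb P\{L(g)>K\}\le\beta$ for every $g$.

We claim that $L^*=\operatorname{ess\,sup}_{g\in G}L(g)$ is finite almost everywhere. This essential supremum is attained on a countable subgroup $H$. After discarding a null set, each $L_\xi$ is finite, symmetric and subadditive on $H$. Take $\Omega=(H,\nu)^{\mathbb Z}$ as before. For $(\xi,\omega)\in X\times\Omega$, the formula
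$$\varrho(i,j)=\varrho(j,i)=L_\xi(\omega_i\cdots\omega_{j-1})\qquad(i\le j)$$
defines a pseudometric on $\mathbb Z$. Define weak\* integrals in $L^\infty(X\times\Omega)$ by
$$F_j^\pm=\int1_{\{\varrho(j,\pm n)\le K\}}\,d\Lambda(n).$$
Each $F_j^\pm$ has expectation at least $1-\beta$, and the shift sends $F_j^\pm$ to $F_{j+1}^\pm$.

On the event $\{\varrho(i,j)>2K\}$ we have $F_i^++F_j^+\le1$ and $F_i^-+F_j^-\le1$. Hence each of the random sets $C^\pm=\{j:F_j^\pm>1/2\}$ has $\varrho$-diameter at most $2K$. The diameter $R$ of $C^+\cup C^-$ is therefore finite almost everywhere. It is shift invariant, so by ergodicity it depends only on $\xi$.

Given $\xi$, the three events
$$\{0\in C^-\},\qquad\{\omega_0=g\},\qquad\{1\in C^+\}$$
are independent. They depend respectively on the negative coordinates, the zeroth coordinate and the positive coordinates. The first and third each have total probability at least $1-2\beta$. So, for $\xi$ outside a set of measure at most $4\beta$, all three have positive conditional probability for every $g\in H$. On their intersection, $L_\xi(g)=\varrho(0,1)\le R(\xi)$. Since $\beta$ is arbitrary, the claim follows.

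Let $z_j$ correspond to the set $\{j-1\le L^*<j\}$. On this set $D(e_{\exp j}(g))\le j$ for all $g\in G$. In type III this means $\|z_jg\|\le\exp j$. In the semifinite case, the functions $z_jD(e_\lambda(g))$ are bounded by $j$ for $\lambda\ge\exp j$, and they tend to $0$ in probability uniformly in $g$. So their integrals $\tau(e_\lambda(z_jg))$ tend to $0$ uniformly in $g$. ∎

**Proof of Theorem B.** Use the reduction above and Lemma 5.1. On type III pieces take $w=1$. On semifinite pieces take $w=a^{-1/2}$, with $a$ from Theorem 4.1. Then $\|wgw^{-1}\|\le\kappa^2$, and $wgw^{-1}$ is unitary if the trace is finite. The pieces assemble to an invertible element of $LS(M)$.

A continuous unital homomorphism maps the unitary group of a C\*-algebra to a bounded group. If $M$ is finite, a conjugate of the homomorphism therefore maps unitaries to unitaries. Since unitaries span the C\*-algebra, this conjugate is a \*-homomorphism into $M$. ∎

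## 6. Proof of Theorem A

If $1\notin A$, adjoin it and put $\delta(1)=0$. Let $U$ be the unitary group of $A$. When we pass to a central summand $zM$, the algebra $A$ acts through $x\mapsto zx$. Nothing below requires this action to be faithful.

In the next two lemmas, $(M,\tau)$ is semifinite. The first is standard.

**Lemma 6.1.** *A bounded derivation $\delta:A\to M$ with $\sup_{u\in U}\operatorname{rk}\delta(u)<\infty$ is inner in $M$.*

*Proof.* The formula $u\cdot\xi=u\xi u^*+\delta(u)u^*$ defines an affine isometric action of $U$ on $L^2(M)$. The orbit of $0$ is bounded both in $L^2$ and in operator norm. Its circumcentre $\xi$ is fixed. It lies in the $L^2$-closed convex hull of the orbit, hence in $M$. The fixed point equation reads $\delta(u)=\xi u-u\xi$. ∎

**Lemma 6.2.** *Suppose $h\in P$ and $uhu^*\le Ch$ for all $u\in U$. Then some $k\in P$ with $k\ge h$ commutes with $A$.*

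*Proof.* Choose $K$ with $\tau(e_K(h))<\infty$, and put $x_n=r_n(h)e_K(h)\in L^2(M)$. Since $h/C\le uhu^*\le Ch$, we have
$$r_n(h/C)\le K+ux_nu^*,\qquad ux_nu^*\le Ch\qquad(u\in U).$$
Let $Q$ be the orthogonal projection of $L^2(M)$ onto the vectors fixed under conjugation by $U$. The vector $Q\xi$ lies in the closed convex hull of the orbit of $\xi$. Thus $Q$ is positive, and the elements $y_n=Qx_n$ increase. Since $S_+$ is closed in measure,
$$r_n(h/C)\le K+y_n,\qquad y_n\le Ch.$$
Take $k=C(K+\sup_ny_n)$. ∎

**Proof of part 1.** The map
$$\pi(u)=\begin{pmatrix}u&\delta(u)\\0&u\end{pmatrix}\qquad(u\in U)\tag{6.1}$$
is a homomorphism with bounded range in $LS(M_2(M))$. Apply the reduction of Section 5 and Lemma 5.1. On a type III piece, $\delta$ is already bounded with values in $M$.

On a semifinite piece, Theorem 4.1 gives $a\in P(M_2(M))$ with $\pi(u)a\pi(u)^*\le Ca$, where $C=\kappa^4$. Since $a\le2\operatorname{diag}(a_{11},a_{22})$, the entry $a_{22}$ is invertible. Put $d=a_{12}a_{22}^{-1}$. Then
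$$a=n\Delta n^*,\qquad n=\begin{pmatrix}1&d\\0&1\end{pmatrix},\qquad\Delta=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad\alpha,\beta\in P(M).\tag{6.2}$$
The homomorphism $\pi'=n^{-1}\pi n$ has the form (6.1) with $\delta'=\delta-\operatorname{ad}d$ in place of $\delta$. It satisfies $\pi'(u)\Delta\pi'(u)^*\le C\Delta$.

If $\kappa=1$, equality holds, and the upper right entry gives $\delta'(u)\beta u^*=0$. Hence
$$\kappa=1\ \Longrightarrow\ \delta=\operatorname{ad}d.\tag{6.3}$$
When $M$ is finite this applies on every piece, so $\delta$ is inner.

In general $\|\Delta^{-1/2}\pi'(u)\Delta^{1/2}\|^2\le C$. The entries of this matrix give
$$u\alpha u^*\le C\alpha,\qquad u^*\beta^{-1}u\le C\beta^{-1},\qquad\|\alpha^{-1/2}\delta'(u)\beta^{1/2}\|^2\le C.$$
By Lemma 6.2 there is $k\ge\alpha+\beta^{-1}$ commuting with $A$. The operators $k^{-1/2}\alpha^{1/2}$ and $\beta^{-1/2}k^{-1/2}$ are contractions. So
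$$\delta''=k^{-1/2}\delta'(\cdot)k^{-1/2}$$
is a bounded derivation into $M$.

Choose $R$ with $\tau(e_R(k))<\infty$ and put $e=1-e_R(k)$. This projection commutes with $A$. The values of the derivation $\delta''-e\delta''(\cdot)e$ have rank at most $2\tau(e^\perp)$. By Lemma 6.1 this derivation equals $\operatorname{ad}\xi$ for some $\xi\in M$. Therefore
$$\delta=\operatorname{ad}\big(d+k^{1/2}\xi k^{1/2}\big)+(k^{1/2}e)\,\delta''(\cdot)\,(k^{1/2}e),$$
and the last term is a bounded derivation into $M$.

We have obtained a central partition $(z_j)$ with $z_j\delta=\operatorname{ad}d_j+\delta_j$, where each $\delta_j:A\to z_jM$ is a bounded derivation. Take
$$d=\sum_jd_j,\qquad z=\sum_j\frac{z_j}{1+\|\delta_j\|},\qquad\delta_0=\sum_j\frac{\delta_j}{1+\|\delta_j\|}.\qquad∎$$

**Proof of part 2.** Sufficiency is clear. Conversely, let $\delta_0=\operatorname{ad}d$ with $d\in LS(M)$. Make the reduction of Section 5, and partition $X$ into the sets $\{j-1\le\ell(d)<j\}$. On each type III piece, $d$ is bounded.

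On a semifinite piece, $d'=d\,e_j(d)$ has finite rank and $d-d'$ is bounded. So $\operatorname{ad}d'=\delta_0-\operatorname{ad}(d-d')$ is a bounded derivation whose values have rank at most $2\operatorname{rk}d'$. By Lemma 6.1 it is inner in $M$.

Thus there is a central partition $(z_j)$ with $z_j\delta_0=\operatorname{ad}b_j$ and $b_j\in z_jM$. Take $z=\sum_j(1+\|b_j\|)^{-1}z_j$. ∎

**Remark 6.3 (the bounded term is necessary).** Pisier [12, Theorem 1 and condition (vii) after its proof] showed that every non-nuclear C\*-algebra has a representation and a completely bounded derivation that is not inner in the von Neumann algebra $M_0$ generated by their ranges. Take the C\*-algebra separable. Then $M_0$ is a product of algebras with separable predual, and the derivation remains outer in some countable subproduct $M_1$.

The free product $M=M_1*L(\mathbb F_2)$, taken with respect to faithful normal states, is a factor [14]. It has a conditional expectation onto $M_1$. So the derivation is outer in $M$, and by Theorem A(2) it is outer in $LS(M)$.

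## 7. Proof of Theorem C

Assume that the finite type I summand of $N$ is atomic, and let $\delta:N\to LS(M)$ be a derivation. Multiplying $\delta$ by central projections of $M$, we may assume that its values lie in a summand of the kind considered in Section 5. The target is then complete for the F-norm (5.2). By the closed graph theorem, it suffices to show that the separating space
$$\mathfrak S=\{y:\ \delta(x_n)\to y\text{ for some }x_n\in N\text{ with }\|x_n\|\to0\}$$
is zero. Suppose that $0\ne Y\in\mathfrak S$, with associated sequence $(x_n)$. The Leibniz rule gives
$$\delta(ax_nb)\to aYb\qquad(a,b\in N).\tag{7.1}$$

Write $N=q_0N\oplus\prod_iq_iN$, where $q_0N$ has no finite type I summand and each $q_iN$ is a matrix algebra. By (7.1) and finite dimensionality, $q_iY=Yq_i=0$. Hence $Y=q_0Yq_0$.

By repeated halving of projections [13, Ch. V], $q_0N$ contains a sequence of mutually commuting unital copies of $M_2(\mathbb C)$. Let the $k$-th copy be generated by anticommuting self-adjoint unitaries $u_k,v_k$ of $q_0N$. Let $B_k\cong M_{2^k}(\mathbb C)$ be generated by the first $k$ copies, and put $N_k=B_k'\cap q_0N$.

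The separating space $\mathfrak S_k$ of $\delta|_{N_k}$ is a linear space. By (7.1), its elements commute with $B_k$. If $(f_{ij})$ are matrix units for $B_k$, then (7.1) also gives
$$Y=\sum_{i,j}f_{ij}Y_{ij},\qquad Y_{ij}=\sum_lf_{li}Yf_{jl}\in\mathfrak S_k.\tag{7.2}$$

*Step 1: the spaces $\mathfrak S_k$ contain elements of uniformly positive rank.* Put $R(y)=D(e_0(y))$ and
$$\rho(y)=\int\min(1,R(y))\,d\mathbb P=\sup_{\lambda>0}|\lambda y|_0.$$
The function $\rho$ is lower semicontinuous, and it does not increase under left or right multiplication. Let $\rho_k=\sup\{\rho(y):y\in\mathfrak S_k\}$. We claim that
$$\rho(Y)\le2\rho_k\qquad\text{for every }k.\tag{7.3}$$

Fix $\eta>0$ and choose $y_0\in\mathfrak S_k$ with $\rho(y_0)>\rho_k-\eta$. Its left and right supports $p,q$ commute with $B_k$. For $y\in\mathfrak S_k$ we have
$$(p+\varepsilon^{-1}p^\perp)(y_0+\varepsilon^2y)(q+\varepsilon^{-1}q^\perp)\longrightarrow y_0+p^\perp yq^\perp\qquad(\varepsilon\to0).$$
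The two terms of the limit have orthogonal left supports and orthogonal right supports. Lower semicontinuity therefore gives
$$\int\min\big(1,R(y_0)+R(p^\perp yq^\perp)\big)\,d\mathbb P\le\rho_k<\rho(y_0)+\eta.$$
With $X_0=\{R(y_0)\le1/2\}$, it follows that
$$\int_{X_0}\min\big(1,R(p^\perp yq^\perp)\big)\,d\mathbb P\le2\eta.$$
By (7.2), $R(Y)\le2R(y_0)+\sum_{i,j}R(p^\perp Y_{ij}q^\perp)$. Outside $X_0$ we have $1\le2\min(1,R(y_0))$. Hence $\rho(Y)\le2\rho(y_0)+2\cdot4^k\eta$. Letting $\eta\to0$ proves (7.3).

Put $c=\rho(Y)/3>0$. By (7.3), for every $k$ and every $\varepsilon>0$ there are elements $x\in N_k$ of arbitrarily small norm with $|\varepsilon\delta(x)|_0>c$.

*Step 2: the gliding hump.* We choose $w_k\in N_k$ inductively. Given $w_1,\dots,w_{k-1}$, put $s_k=\sum_{j<k}v_jw_j$. Choose $0<\varepsilon_k\le1/k$ so small that
$$2|\varepsilon_k\delta(s_k)|_0+|\varepsilon_k\delta(u_k)|_0+|\varepsilon_k\delta(v_k)|_0+|\varepsilon_k\delta(v_ku_k)|_0\le1/k.$$
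Then choose $w_k\in N_k$ with $\|w_k\|\le2^{-k}$ and $|\varepsilon_k\delta(w_k)|_0>c$.

Let $w=\sum_{j\ge1}v_jw_j$ and $t_k=w-s_k$, so that $\|t_k\|\le1$. The element $u_k$ anticommutes with $v_kw_k$ and commutes with $v_jw_j$ for $j>k$. Thus
$$2w_k=v_kt_k-(v_ku_k)t_ku_k.$$
Apply the Leibniz rule and use $\delta(t_k)=\delta(w)-\delta(s_k)$. All undifferentiated factors are contractions, so
$$c<|\varepsilon_k\delta(w_k)|_0\le2|\varepsilon_k\delta(w)|_0+1/k\longrightarrow0.$$
This contradiction proves that $\delta$ is continuous.

*The equivalences.* Let $M$ be finite. Continuity and Theorem A give (1)⇒(2). A derivation on $LS(N)$ is determined by its restriction to $N$, so (2)⇒(3).

If (1) fails, then $N$ has a summand $M_n(B)$ with $B$ abelian, diffuse and $\sigma$-finite. By [1], $LS(B)$ has a nonzero derivation. It is nonzero on $B$ but vanishes on projections, so it is discontinuous on $B$. Apply it entrywise, and extend by zero on the complementary summand. This gives a derivation of $LS(N)$ that is discontinuous on $N$, and hence is not inner in $LS(M)$. ∎

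## 8. Proof of Theorem D

Let $U$ be the unitary group of $A$, and let $m=m_U$ be the mean from Theorem 4.1. The following statement contains part 1.

**Proposition 8.1.** *Let $\delta:A\to S(M,\tau)$ be a derivation such that $\sup_{u\in U}\mu_t(\delta(u))$ is finite for $t>0$ and tends to $0$ as $t\to\infty$. Let $\phi:(0,\infty)\to(0,\infty)$ be nonincreasing with limit $0$, and suppose that*
$$m\{u:\mu_t(\delta(u))>\phi(t)\}<\tfrac18\qquad(t>0).$$
*Then $\delta=\operatorname{ad}d$ with $\mu_{320t}(d)\le2000\,\phi(t)$ for all $t>0$.*

*Proof.* *One scale.* Fix $\lambda>0$. Form the homomorphism (6.1) for $\delta/\lambda$, and use the trace $\operatorname{Tr}_2\otimes\tau$. Since $\delta(u^*)=-u^*\delta(u)u^*$, we have
$$\hat\mu_t(h_u)\le\big(1+\mu_t(\delta(u))/\lambda\big)^2.$$
Thus $\kappa=1$. Take $a$ from Theorem 4.1 and factor it as in (6.2). By (6.3), $d^{(\lambda)}=\lambda d$ implements $\delta$.

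If $\phi(t)\le\lambda$, then (4.2) with $c=4$ gives $\hat\mu_{16t}(a)\le196$. From (6.2) we have $d\beta d^*\le a_{11}$ and $\beta^{-1}\le(a^{-1})_{22}$. So $\mu_{16t}(d\beta^{1/2})\le14$ and $\mu_{16t}(\beta^{-1/2})\le14$. Hence
$$\phi(t)\le\lambda\ \Longrightarrow\ \mu_{32t}(d^{(\lambda)})\le196\lambda.\tag{8.1}$$

*Combining the scales.* For $t\in[2^n,2^{n+1})$, let $\tilde\phi(t)$ be the least integer power of $2$ that is at least $\phi(2^n)$. Then $\phi(t)\le\tilde\phi(t)\le2\phi(t/2)$.

Let $\lambda_j$ be the successive values of $\tilde\phi$, taken on intervals $[t_j,t_{j+1})$. Here $j$ runs over $\mathbb Z$ if $\tilde\phi$ is unbounded. Otherwise $j\ge0$ and $t_0=0$. We have $t_{j+1}\ge2t_j$ and $\lambda_{j+1}\le\lambda_j/2$. Put $d_j=d^{(\lambda_j)}$. By (8.1), letting $t\downarrow0$ if $t_j=0$,
$$\mu_{32t_j}(d_j)\le196\lambda_j.$$

The difference $d_j-d_{j+1}$ commutes with $A$, and $\mu_{64t_{j+1}}(d_j-d_{j+1})\le392\lambda_j$. Cutting by a spectral projection of its modulus, write
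$$d_j-d_{j+1}=Y_j+R_j,\qquad\|Y_j\|\le392\lambda_j,\qquad\operatorname{rk}R_j\le64t_{j+1},$$
where $Y_j$ and $R_j$ commute with $A$. Define
$$d=d_j+\sum_{i<j}R_i-\sum_{i\ge j}Y_i.$$
The first series converges in measure, and its sum has rank at most $128t_j$. The second converges in norm, and its sum has norm at most $784\lambda_j$.

The element $d$ does not depend on $j$, and it implements $\delta$. Moreover $\mu_{160t_j}(d)\le980\lambda_j$ for every $j$. Therefore $\mu_{160t}(d)\le980\tilde\phi(t)\le1960\,\phi(t/2)$ for all $t>0$. ∎

**Proof of part 2.** We may assume $\delta\ne0$. For $u\in U$,
$$\mu_t(\delta(u))\le\|\delta\|\,/\,\|1_{(0,t)}\|_E.$$
If $1\notin E$, the Fatou property forces $\|1_{(0,t)}\|_E\to\infty$. If $\tau(1)<\infty$, then $\mu_t=0$ for $t\ge\tau(1)$. In both cases $\delta$ satisfies the first hypothesis of Proposition 8.1. Put
$$F(t)=\Big(\int\mu_t(\delta(u))^p\,dm(u)\Big)^{1/p}.$$

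Finitely supported probabilities are weak\* dense among the means. So there is a sequence of them whose corresponding functions $F_n$ converge to $F$ at all positive rationals. By monotonicity, $F_n\to F$ almost everywhere. By $p$-convexity, $\|F_n\|_E\le C\|\delta\|$, where $C$ is the $p$-convexity constant. The Fatou property gives $\|F\|_E\le C\|\delta\|$.

Choose $c_n>0$ so small that $f_0=\sum_nc_n1_{(0,n)}$ converges both uniformly and in $E$, with $\|f_0\|_E\le\|\delta\|$. Put $\phi=9^{1/p}F+f_0$. Markov's inequality gives
$$m\{u:\mu_t(\delta(u))>\phi(t)\}\le\tfrac19.$$
Proposition 8.1 now yields $\delta=\operatorname{ad}d$ with $\mu_{320t}(d)\le2000\,\phi(t)$. Dilations are bounded on symmetric quasi-Banach function spaces (see [4] or [7, Lemma 2.1]), so $\|d\|_E\le C_E\|\delta\|$. ∎

## References

1. A. F. Ber, V. I. Chilin, F. A. Sukochev, *Non-trivial derivations on commutative regular algebras*, Extracta Math. 21 (2006).
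2. A. F. Ber, V. I. Chilin, F. A. Sukochev, *Innerness of continuous derivations on algebras of locally measurable operators*, arXiv:1302.4883.
3. A. Ber, K. Kudaybergenov, F. Sukochev, *Derivations of Murray–von Neumann algebras*, J. Reine Angew. Math. 791 (2022).
4. S. Dirksen, *Noncommutative Boyd interpolation theorems*, Trans. Amer. Math. Soc. 367 (2015).
5. T. Fack, H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986).
6. H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962).
7. Y. Gao, J. Huang, R. Xu, Y. Zhu, *Derivations with values into Haagerup $L_p$-spaces and noncommutative weak $L_p$-spaces, $0<p<\infty$*, arXiv:2612.02540.
8. J. Huang, F. Sukochev, *Innerness of derivations into noncommutative symmetric spaces is determined commutatively*, arXiv:2301.03874.
9. V. A. Kaimanovich, *Double ergodicity of the Poisson boundary and applications to bounded cohomology*, Geom. Funct. Anal. 13 (2003).
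10. C. C. Moore, K. Schmidt, *Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson*, Proc. London Math. Soc. 40 (1980).
11. M. Pálfia, *Operator means of probability measures and generalized Karcher equations*, Adv. Math. 289 (2016).
12. G. Pisier, *Simultaneous similarity, bounded generation and amenability*, arXiv:math/0508223.
13. M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
14. Y. Ueda, *Factoriality, type classification and fullness for free product von Neumann algebras*, Adv. Math. 228 (2011).
15. F.-H. Vasilescu, L. Zsidó, *Uniformly bounded groups in finite W\*-algebras*, Acta Sci. Math. (Szeged) 36 (1974).
16. F. J. Yeadon, *Convergence of measurable operators*, Proc. Cambridge Philos. Soc. 74 (1973).
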